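\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{bkm}{The Bernik--Kleinbock--Margulis estimate}
\newtheorem*{ls}{The large sieve}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lcm}{lcm}

\title[Approximation with a prime coefficient]{The Khintchine--Groshev theorem on nondegenerate manifolds with a prime coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Khintchine--Groshev theorem on every smooth nondegenerate manifold for linear forms with one prime coefficient. An arbitrary smooth inhomogeneous term is allowed. We also determine how well almost every real number is approximated by algebraic numbers of prime height, and by algebraic integers of prime norm, of a given degree. The divergence statements hold under a monotonicity hypothesis of the kind originally used by Khintchine.
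\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and results}

In \emph{dual Diophantine approximation} one asks how small the integer linear forms $a_0+a_1y_1+\dots+a_ny_n$ can be at a point $y\in\RR^n$, in terms of the height $|a|=\max_i|a_i|$. Let $\Psi:\NN\to\RR^+$ be nonincreasing. The \emph{Khintchine--Groshev theorem} says that the inequality
\[
|a_0+a_1y_1+\dots+a_ny_n|<\Psi(|a|)
\]
has infinitely many solutions for almost no $y$ if $\sum h^{n-1}\Psi(h)$ converges, and for almost every $y$ if it diverges.

The same criterion holds on the curve $(x,\dots,x^n)$, where the forms are integer polynomials, by theorems of Bernik \cite{Bernik} and Beresnevich \cite{Ber99}. More generally, call a smooth map $f=(f_1,\dots,f_n)$ from an open set $\Omega\subseteq\RR^d$ to $\RR^n$ \emph{nondegenerate} if its partial derivatives of positive order span $\RR^n$ at almost every point. (Smooth always means $C^\infty$.) The criterion was proved for such maps in \cite{BKM,Ber02,BBKM}, and with an inhomogeneous term in \cite{BBV}.

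Much less is known when the coefficients are restricted to a set of density zero. Monotonicity of $\Psi$ has been removed from the convergence case on curves \cite{Ber05,BD}, but the corresponding divergence problem is open. Its most classical instance is the restriction to primes. For rational approximation of a real number, prime denominators are covered by the theorem of Duffin and Schaeffer \cite{DS}. Simultaneous approximation with several prime constraints has been studied on certain curves by Harman and Jones \cite{HJ} and on lines by Baier and Ghosh \cite{BG}, with exponents smaller than the expected ones. Here we find the sharp criterion for dual approximation with one prime constraint.

Fix $n\ge1$, a smooth nondegenerate map $f:\Omega\to\RR^n$, and a smooth function $\theta:\Omega\to\RR$. For $a\in\RR^{n+1}$ write
\[
G_a=a_0+a_1f_1+\dots+a_nf_n,\qquad F_a=G_a+\theta .
\]
Fix also a surjective linear form $\ell:\ZZ^{n+1}\to\ZZ$, for instance one of the coordinates. Let
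\[
W(\Psi)=\{x\in\Omega: |F_a(x)|<\Psi(|a|)\text{ for infinitely many $a\in\ZZ^{n+1}$ with $\ell(a)$ prime}\}.
\]

\begin{theorem}\label{thm:main}
Let $\Psi:\NN\to\RR^+$ be nonincreasing, and consider the series
\begin{equation}\label{series}
\sum_{h\ge2}\frac{h^{n-1}\Psi(h)}{\log h}.
\end{equation}
\begin{itemize}
\item[(i)] If \eqref{series} converges, then $W(\Psi)$ has measure zero.
\item[(ii)] If \eqref{series} diverges and $h^n\Psi(h)$ is eventually monotonic, then $W(\Psi)$ has full measure.
\end{itemize}
\end{theorem}

For example, for almost every real $x$ there are infinitely many integer polynomials $P$ of degree $n$ with prime leading coefficient and
\[
|P(x)|<H(P)^{-n}(\log\log H(P))^{-1},
\]
where $H(P)$ is the height. The last exponent cannot be replaced by $-1-\varepsilon$.

\begin{remark*}
The monotonicity of $h^n\Psi(h)$ is the analogue of the hypothesis in Khintchine's original theorem. We use it only to obtain
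\begin{equation}\label{truncated}
\sum_{k\ge3}\frac1k\min\Bigl\{2^{kn}\Psi(2^k),\frac1{\log k}\Bigr\}=\infty,
\end{equation}
and $W(\Psi)$ has full measure for every nonincreasing $\Psi$ satisfying \eqref{truncated}. We do not prove (ii) for all nonincreasing $\Psi$, nor do we treat arbitrary sets of heights.
\end{remark*}

Khintchine-type theorems for approximation by algebraic numbers and by algebraic integers are due to Beresnevich \cite{Ber99} and Bugeaud \cite{Bug}. We obtain their prime versions. As usual, $H(\xi)$ is the height of the minimal polynomial of $\xi$ over $\ZZ$.

\begin{theorem}\label{thm:alg}
Let $\mathcal P$ be either the set of real algebraic numbers of degree $n$ and prime height, or the set of real algebraic integers of degree $n+1$ whose norm is prime up to sign. Let $\psi:\NN\to\RR^+$ be nonincreasing, with $h^{n+1}\psi(h)$ eventually monotonic. Then
\[
\{x\in\RR:|x-\xi|<\psi(H(\xi))\text{ for infinitely many }\xi\in\mathcal P\}
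\]
has zero or full measure according as $\sum_{h\ge2}h^n\psi(h)/\log h$ converges or diverges.
\end{theorem}

The difficulty lies in the case of a curve. Let $I_0$ be a compact interval, with $f$ and $\theta$ smooth near $I_0$, and suppose that
\begin{equation}\label{wronskian}
\det\bigl(f'(x),\dots,f^{(n)}(x)\bigr)\ne0\qquad(x\in I_0).
\end{equation}
Call $x\in I_0$ \emph{$(H,Y)$-exceptional} if some nonzero $b\in\ZZ^{n+1}$ satisfies
\[
|G_b(x)|\le H^{-n}/Y,\qquad |G_b^{(j)}(x)|\le H/Y\quad(1\le j\le n).
\]
Such points form a set of small measure when $Y$ is large, and away from them the zeros of the functions $F_a$ with $|a|\le H$ do not cluster. This suffices in the unrestricted problem. But the vectors with $\ell(a)$ prime have density zero, so all of their zeros might be exceptional. The main step is to exclude this.

\begin{theorem}\label{thm:cusp}
There is $c=c(n)>0$ with the following property. Assume \eqref{wronskian}, let $c_0>0$ and $Y\ge1$, and let $H$ be a sufficiently large power of two. Then the number of $a\in\ZZ^{n+1}$ such that $|a|\le H$, $\ell(a)$ is prime, and $F_a$ has an $(H,Y)$-exceptional zero $z$ with $|F_a'(z)|\ge c_0H$ is
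\[
\ll Y^{-c}\,\frac{H^{n+1}}{\log H},
\]
with an implied constant independent of $Y$ and $H$.
\end{theorem}

\begin{remark*}
A direct application of a sieve here would call for equidistribution, with a power saving, of expanding curves in congruence covers of the space of lattices. For the space of lattices in $\RR^3$, effective equidistribution is a theorem of Yang \cite{Yang}. Our argument works in every dimension and uses only nondivergence. The local configurations of zeros fall into polynomially many types, and one type cannot be correlated with $\ell$ to many moduli at once. This principle is borrowed from Tao's entropy decrement argument \cite{Tao}. We implement it with the large sieve and a closing lemma in the spirit of Lindenstrauss and Margulis \cite{LM}.
\end{remark*}

\section{Proof of Theorem \ref{thm:main}(i): The convergence case}

We begin with a form of Sprind\v zuk's fibering argument \cite{Spr}.

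\begin{lemma}\label{lem:curves}
It suffices to prove both parts of Theorem \ref{thm:main} for curves on compact intervals $I_0$ satisfying \eqref{wronskian}.
\end{lemma}

\begin{proof}
Suppose that the derivatives of $f$ of orders $1,\dots,l$ at $x_0$ span $\RR^n$. Put $E=(l+1)^d$, $e_i=E+(l+1)^{i-1}$ and $\pi(t)=(t^{e_1},\dots,t^{e_d})$. On substituting $\pi(t)$, the monomials of degree at most $l$ become distinct powers of $t$ with exponents less than $(l+1)E$. All other monomials give exponents at least $(l+1)E$. So the derivatives of $t\mapsto f(x+\pi(t))$ of positive order less than $(l+1)E$ span $\RR^n$ at $(x,t)=(x_0,0)$, and hence at all nearby $(x,t)$.

Linearly independent formal power series have nonzero Wronskian, so on each of these curves the determinant in \eqref{wronskian} has only isolated zeros. If the desired conclusion holds at $x+\pi(t)$ for almost every small $t$, for each $x$ near $x_0$, then by Fubini's theorem it holds almost everywhere near $x_0$.
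\end{proof}

From now on we assume \eqref{wronskian}, and we write
\[
N=n+1,\qquad H=2^k,\qquad \rho=H^{-N},
\]
with $k$ large. Implied constants may depend on $f,\theta,\ell,I_0$ and $c_0$. By \eqref{wronskian},
\begin{equation}\label{jets}
|a|\asymp\max_{0\le j\le n}|G_a^{(j)}(x)|\qquad(x\in I_0).
\end{equation}
Suppose that $|a|\asymp H$ and $|F_a|\le1$ somewhere on $I_0$. Then $|(a_1,\dots,a_n)|\asymp H$, so throughout $I_0$ we have
\begin{equation}\label{large}
\max_{1\le j\le n}|F_a^{(j)}|\asymp H,\qquad |F_a^{(n+1)}|\ll H.
\end{equation}
Thus $I_0$ splits into $O(1)$ intervals on each of which one of $F_a',\dots,F_a^{(n)}$ does not vanish. By Rolle's theorem $F_a'$ has $O(1)$ zeros. It follows that for $|a|\asymp H$, $\delta\le1$ and $K>0$,
\begin{equation}\label{sublevel}
\meas\{x\in I_0:|F_a(x)|\le\delta,\ |F_a'(x)|\ge K\}\ll\delta/K .
\end{equation}

We use the following consequence of \cite[Theorem 1.4]{BKM} and the compactness of $I_0$.

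\begin{bkm}
There is $\alpha=\alpha(n)\in(0,1)$ such that, for $0<\delta\le1$, $K>0$ and $T\ge1$, the set of $x\in I_0$ for which some $a\in\ZZ^N$ satisfies
\[
|G_a(x)|\le\delta,\qquad |G_a'(x)|\le K,\qquad 0<|(a_1,\dots,a_n)|\le T
\]
has measure $\ll(\delta+\delta KT^{n-1})^\alpha$.
\end{bkm}

The first bound in the next lemma is the familiar count of lattice points in terms of the last successive minimum, used for instance in \cite{RSS} to handle restricted denominators. The second combines it with a sieve.

\begin{lemma}\label{lem:count}
Let $\|\cdot\|$ be a norm on $\RR^N$ whose unit ball has volume $V$. Suppose that $\ZZ^N$ contains $N$ independent vectors of norm at most $\lambda\ll1$. Then any ball of radius $O(1)$ contains $O(V)$ integer points, and $O(V/\log(2+\lambda^{-1}))$ integer points with $\ell(a)$ prime.
\end{lemma}

\begin{proof}
Let $\lambda_1\le\dots\le\lambda_N\le\lambda$ be the successive minima. By reduction theory and Minkowski's second theorem, $\ZZ^N$ has a basis $b_1,\dots,b_N$, which we call \emph{reduced}, such that
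\begin{equation}\label{reduced}
\Bigl\|\sum_i v_ib_i\Bigr\|\asymp\max_i\lambda_i|v_i|,\qquad \lambda_1\cdots\lambda_N\asymp V^{-1}.
\end{equation}
In this basis our points lie in a box with sides $\asymp\lambda_i^{-1}$, containing $X\asymp V$ integer points. This gives the first bound.

For the second we may take $\lambda$ small. As $\ell$ is surjective, for $m\le\lambda^{-1}$ the box has $X/m+O(\lambda X)$ points with $m\mid\ell(a)$. By Selberg's sieve, the number of its points for which $\ell(a)$ has no prime factor up to $D=\lambda^{-1/4}$ is $\ll X/\log D+D^2\lambda X$. Each value of $\ell$ is taken $O(\lambda X)$ times, so the primes up to $D$ contribute $O(D\lambda X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Put $\delta=\Psi(H/2)$. By condensation $\sum_kH^n\delta/k<\infty$, and in particular $\delta\ll kH^{-n}$. Consider the set of $x$ such that $|F_a(x)|\le\delta$ for some $a$ with $H/2<|a|\le H$ and $\ell(a)$ prime. We show that its measure is summable over $k$.

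First suppose that $\sigma H/2<|F_a'(x)|\le\sigma H$, where $\sigma$ is a power of two and $H^{-1/2}\le\sigma\ll1$. Cover $I_0$ by $O(1/\sigma)$ subintervals of length at most $\sigma$. At the left endpoint of the one containing $x$, we have $|F_a|\ll\sigma^2H$, $|F_a'|\ll\sigma H$ and $|F_a^{(j)}|\ll H$ for $2\le j\le n$. Lemma \ref{lem:count} applies with $V\asymp\sigma^3H^N$ and $\lambda\asymp(\sigma^2H)^{-1}$. By \eqref{sublevel}, the measure arising from $\sigma$ is therefore $\ll\sigma H^n\delta$, and it is $\ll\sigma H^n\delta/k$ if $\sigma\ge H^{-1/4}$. The sum over $\sigma$ is $\ll H^n\delta/k$.

Now suppose that $|F_a'(x)|\le H^{1/2}$. By \eqref{large} this forces $n\ge2$. The point $x$ lies in a component $J$ of
\[
\{x\in I_0:|F_a(x)|\le H^{-n+1/8},\ |F_a'(x)|\le H^{5/8}\}.
\]
In the rest of this proof $\varepsilon$ denotes various positive constants depending on $n$. By \eqref{large} and Taylor's theorem, $\sup_{J'}|F_a'|\gg H|J'|^{n-1}$ on any short interval $J'$, so $|J|\ll H^{-\varepsilon}$. In the same way, on $J$ each of $F_a$ and $F_a'$ differs from a polynomial of degree at most $n$ by $O(|J|)$ times its supremum. One of the two defining inequalities is an equality at an endpoint of $J$. Remez's inequality now shows that the part of $J$ where $|F_a|\le\delta$ and $|F_a'|\le H^{1/2}$ has measure $\ll H^{-\varepsilon}|J|$.

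Let $B$ be the set of points that lie in components belonging to two different vectors $a$. Subtracting the vectors and applying the Bernik--Kleinbock--Margulis estimate gives $\meas B\ll H^{-\varepsilon}$. By Vitali's covering lemma, the components with at least half their length in $B$ cover a set of measure $\ll\meas B$. The other components have total length at most $2|I_0|$. So this case contributes $O(H^{-\varepsilon})$, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:cusp}: Exceptional zeros}

Covering $I_0$ by finitely many subintervals, we may assume that $|I_0|\le1$ is a power of two. Number the coordinates of $\RR^N$ from $0$ to $n$. Define a matrix $g(x)$ and vectors $y(x,a)$ by
\begin{align*}
g(x)a&=\bigl(H^nG_a(x),\,G_a'(x)/H,\,\dots,\,G_a^{(n)}(x)/H\bigr),\\
y(x,a)&=\bigl(H^nF_a(x),\,F_a'(x)/H,\,\dots,\,F_a^{(n)}(x)/H\bigr).
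\end{align*}
The lattice $\Lambda(x)=g(x)\ZZ^N$ has covolume $\asymp1$, and the points $y(x,a)$ form a translate of it. For $L>0$ put
\[
|y|_L=\max\{|y_0|/L,|y_1|,\dots,|y_n|\},
\]
and let $\lambda_i(x,L)$ be the successive minima of $\Lambda(x)$ for this norm. Their product is $\asymp1/L$. The point $x$ is $(H,Y)$-exceptional exactly when $\lambda_1(x,1)\le1/Y$. For a matrix, $\|\cdot\|$ denotes the largest modulus of an entry.

Let $u_sy=(y_0+sy_1,y_1,\dots,y_n)$. If $x$ and $x'=x+s\rho$ lie in $I_0$, Taylor's theorem gives
\begin{equation}\label{shear}
g(x')a=u_sg(x)a+\frac{|a|}{H}\bigl(O(s^2\rho),O(|s|\rho),\dots,O(|s|\rho)\bigr).
\end{equation}
The same formula holds for $y(\cdot,a)$, with $|a|+1$ in place of $|a|$. By \eqref{jets} we have $|a|/H\asymp|g(x)a|_{1/\rho}$. Hence, for $|s|\le L$ and $1\le L\le1/\rho$,
\begin{equation}\label{stable}
g(x')g(x)^{-1}=u_s+O(L^2\rho),\qquad |g(x')a|_L\asymp|g(x)a|_L .
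\end{equation}

Put $\beta=1/(2N)$, and call $x$ \emph{$L$-regular} if $\lambda_N(x,L)\le L^{-\beta}$.

\begin{lemma}\label{lem:regular}
Let $1\le L\le1/\rho$. For $0<\varepsilon<1$,
\[
\meas\{x\in I_0:\lambda_1(x,L)\le\varepsilon L^{-1/N}\}\ll\varepsilon^\alpha .
\]
The points that are not $L$-regular have measure $\ll L^{-\alpha_1}$, where $\alpha_1=\alpha/(2nN)$.
\end{lemma}

\begin{proof}
Put $\delta=\varepsilon L^{n/N}H^{-n}\le\varepsilon$ and $K=\varepsilon L^{-1/N}H$. At a point of the first set, some $a\ne0$ has $|G_a|\le\delta$, $|G_a'|\le K$ and $|a|\ll K$. Since $\delta<1$, we have $(a_1,\dots,a_n)\ne0$. As $\delta K^n=\varepsilon^N$, the first claim follows from the Bernik--Kleinbock--Margulis estimate. At a point that is not $L$-regular we have $\lambda_1^n\ll L^{\beta-1}$, that is, $\lambda_1\ll L^{-1/(2nN)}L^{-1/N}$. This gives the second claim.
\end{proof}

Next comes the closing lemma. It says that the values of $\ell$ on a short basis of $\Lambda(x)$ are seldom proportional, modulo $q$, to a prescribed vector. We regard $\ell$ as a row vector.

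\begin{lemma}\label{lem:closing}
There is $\eta=\eta(n)\in(0,1)$ with the following property. Let $1\le q\le H$ be an integer and let $\xi\in\ZZ^N$ be a primitive row vector. Let $E$ be the set of $x\in I_0$ for which there is $\gamma\in\GL_N(\ZZ)$ with
\[
\|g(x)\gamma\|\le q^\eta,\qquad \ell\gamma\equiv r\xi\pmod q\quad\text{for some }r\in(\ZZ/q\ZZ)^\times.
\]
Then $\meas E\ll q^{-\eta}$.
\end{lemma}

\begin{proof}
We will choose a large constant $B=B(n)$, and we set $\eta=1/(4NB^{N^2})$. We may assume that $q$ is large. Below, $C$ denotes various constants depending on $n$ but not on $B$.

\emph{Step 1: an algebra.} The integer matrices $X$ for which $\xi X$ is a multiple of $\xi$ modulo $q$ form a ring $\cO$. Let $R_T$ be the $\QQ$-span of the elements of $\cO$ of norm at most $T$. Its dimension lies between $1$ and $N^2$. So there is $T=q^{\eta B^i}$, with $0\le i<N^2$, such that
\[
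R:=R_T=R_{T^B}.
\]
Note that $T^B\le q^{1/(4N)}$. Choose a basis $(X_i)$ of $R$ in $\cO$ with $\|X_i\|\le T$. Since $\|X_iX_j\|\le T^B$, the space $R$ is an algebra, and it contains the identity.

\emph{Step 2: an invariant subspace.} Let $V_1$ be the space of rational row vectors $p$ such that
\[
pX_i(X_jX_l-X_lX_j)=0\quad\text{for all }i,j,l.
\]
The vector $\xi$ satisfies these equations modulo $q$. If $V_1$ were zero, then $N$ of the equations would give a nonsingular integer matrix $Z$ with $\|Z\|\ll T^3$ and $\xi Z\equiv0\pmod q$. Since $\xi$ is primitive, $q$ would divide $\det Z$, whereas $|\det Z|\ll q^{3/4}$. So $V_1\ne0$. This space is $R$-invariant, and $R$ acts on it by commuting maps.

The radical of $R$ is the nilpotent ideal
\[
\mathfrak r=\{X\in R:\operatorname{tr}(XX_i)=0\text{ for all }i\}.
\]
Therefore $V=\{p\in V_1:p\mathfrak r=0\}$ is nonzero and $R$-invariant. The action of $R$ on $V$ factors through a commutative semisimple algebra, so it is simultaneously diagonalizable over $\mathbb C$. By Cramer's rule, $\mathfrak r$ is spanned by integer matrices of norm at most $T^C$. By Cramer's rule again, $V$ contains a nonzero integer vector $p$ with $|p|\le T^C$.

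The set $R\cap\GL_N(\ZZ)$ is a group, by the Cayley--Hamilton theorem. We claim that its elements $\sigma$ with $\|\sigma^{\pm1}\|\le T^B$ have only $O((\log T)^N)$ different restrictions to $V$. Fix a common eigenbasis. A restriction is determined by its list of eigenvalues, and the logarithms of their moduli are $O(\log T)$. If two lists of logarithms lie in the same unit cube, the quotient of the two restrictions has an integral characteristic polynomial whose roots have modulus at most $e$. There are $O(1)$ such quotients, which proves the claim.

\emph{Step 3: returns to $E$.} Let $K=T^{C_1}$, where $C_1=C_1(n)$ is large, and take $B>3C_1+N$. Let $E'$ be the set of $K$-regular points of $E$. For each $x\in E'$ choose $\gamma_x$ as in the statement and put $b_x=g(x)\gamma_x$. Then $\|b_x\|\le T$ and $\|b_x^{-1}\|\ll T^n$.

Let $J$ be an interval of length $K^3\rho$, and let $x$ and $x'=x+s\rho$ lie in $E'\cap J$. The matrix $\gamma_x^{-1}\gamma_{x'}$ belongs to $\cO$. Since $K^6\rho\le1$, \eqref{stable} gives
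\begin{equation}\label{loop}
\gamma_x^{-1}\gamma_{x'}=b_x^{-1}\bigl(u_{-s}+O(1)\bigr)b_{x'} .
\end{equation}
So this matrix and its inverse have norm at most $T^B$, and they belong to $R$. By Step 2, $E'\cap J$ splits into $O((\log T)^N)$ classes such that $\gamma_x^{-1}\gamma_{x'}$ acts trivially on $V$ whenever $x$ and $x'$ are in the same class.

Take two such points. The nonzero row vector $w=pb_x^{-1}$ has $|w|\le T^C$ and takes integer values on $\Lambda(x)$. As $x$ is $K$-regular, there is $y\in\Lambda(x)$ with $|y|_K\le K^{-\beta}$ and $wy\ne0$. Thus
\[
1\le K^{-\beta}\bigl(K|w_0|+n|w|\bigr),
\]
which gives $|w_0|\ge1/K$ when $C_1$ is large. On the other hand, $p\gamma_x^{-1}\gamma_{x'}=p$, so \eqref{loop} yields
\[
w\bigl(u_{-s}+O(1)\bigr)=pb_{x'}^{-1}.
\]
The coordinate with index $1$ shows that $|sw_0|\le T^C$. Hence $|s|\le K^2$.

Each class therefore has diameter at most $K^2\rho$. Summing over a cover of $I_0$ by intervals $J$ and using Lemma \ref{lem:regular}, we obtain
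\[
\meas E\ll K^{-1}(\log T)^N+K^{-\alpha_1}\ll T^{-1}\le q^{-\eta}. \qedhere
\]
\end{proof}

We now smooth the quantity in Theorem \ref{thm:cusp}. For a lattice $\Lambda$ whose shortest nonzero vector has supremum norm $\lambda$, put $\chi(\Lambda)=\chi_0(Y\lambda)$. Here $\chi_0$ equals $1$ on $[0,2]$, vanishes on $[3,\infty)$, and is linear in between. For any matrix $X$ of small norm we have, uniformly in $Y$,
\begin{equation}\label{lip}
|\chi((1+X)\Lambda)-\chi(\Lambda)|\ll\|X\|.
\end{equation}
Let $C_0$ be a large constant. Fix a Lipschitz function $\omega:\RR^N\to[0,1]$ which equals $1$ on $\{|y|\le C_0,\ |y_1|\ge c_0/2\}$ and is supported in $\{|y|\le2C_0,\ |y_1|\ge c_0/4\}$. For a function $\nu$ on $\ZZ$ and a measurable set $X\subseteq I_0$, define
\[
\cM_\nu(X)=\int_X\chi(\Lambda(x))\sum_{a\in\ZZ^N}\omega(y(x,a))\,\nu(\ell(a))\,dx .
\]
Only vectors with $|a|\asymp H$ contribute.

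For a power of two $L$ with $1\le L\le|I_0|/\rho$, repeated bisection divides $I_0$ into intervals of length $L\rho$, which we call \emph{$L$-intervals}. An $L$-interval is \emph{regular} if it contains an $L$-regular point. By \eqref{stable}, we then have $\lambda_N(x,L)\ll L^{-\beta}$ at all of its points.

\begin{lemma}\label{lem:mass}
If $X_L$ is the union of the irregular $L$-intervals, then $\cM_1(X_L)\ll L^{-\alpha_1}$. Moreover, $\cM_1(I_0)\ll Y^{-\alpha_2}$ for $H$ large in terms of $Y$, where $\alpha_2=\alpha\alpha_1/2$.
\end{lemma}

\begin{proof}
Let $J$ be a regular $L$-interval. By \eqref{shear}, a vector $a$ that contributes to $\cM_1(J)$ has $|y(x,a)|_L\ll1$ for all $x\in J$. By Lemma \ref{lem:count} there are $O(L)$ such vectors. Each contributes $O(\rho)$ by \eqref{sublevel}, so $\cM_1(J)\ll|J|$. The same bound holds for $J=I_0$, since $O(H^N)$ vectors contribute in all.

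The set $X_L$ is covered by the maximal irregular intervals of length at least $L\rho$. Each of these is either $I_0$ or half of a regular interval, and so satisfies $\cM_1(J)\ll|J|$. By Lemma \ref{lem:regular} their total length is $\ll\sum_{i\ge0}(2^iL)^{-\alpha_1}$. This proves the first bound.

Outside $X_L$ the sum over $a$ is $O(L)$, and $\chi(\Lambda(x))$ vanishes off a set of measure $O(Y^{-\alpha})$. So $\cM_1(I_0)\ll L^{-\alpha_1}+LY^{-\alpha}$, and we take $L\asymp Y^{\alpha/2}$.
\end{proof}

We majorize the primes by Selberg's weight, expanded in Ramanujan sums as in Ramar\'e and Ruzsa \cite{RR}. Write $e(t)=e^{2\pi it}$ and $c_m(t)=\sum_{h\in(\ZZ/m\ZZ)^\times}e(ht/m)$. For $D\ge2$ put
\[
Z=\sum_{r\le D}\frac{\mu(r)^2}{\varphi(r)}\ge\log D,\qquad
\nu(t)=\Bigl(\frac1Z\sum_{r\le D}\frac{\mu(r)}{\varphi(r)}c_r(t)\Bigr)^2 .
\]
Then $\nu\ge0$, and $\nu(p)=1$ for primes $p>D$. Using multiplicativity and the identity $c_p^2=(p-1)+(p-2)c_p$, we get
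\begin{equation}\label{selberg}
\nu=\frac1Z\sum_{m\le D^2}w_mc_m,\qquad |w_m|\le\frac{\tau_3(m)}{\varphi(m)},
\end{equation}
where $\tau_3(m)$ counts ordered factorizations into three factors. Indeed, a term $c_m$ arises from $r=jm_0m_1$ and $r'=jm_0m_2$, where $m=m_0m_1m_2$ and $jm$ is squarefree. Its coefficient has modulus at most $1/(Z^2\varphi(j)\varphi(m))$, and we sum over $j\le D$.

For a power of two $M\le D^2$, let $\nu_M=\sum_{M\le m<2M}w_mc_m$, with $w_m=0$ for $m>D^2$. Trivially $|\nu_M|\ll M^2$. To find cancellation we use the following inequality \cite{Hux}.

\begin{ls}
Let $\Phi:\ZZ^N\to\mathbb C$ be supported in a box with sides $L_1,\dots,L_N$, and put $\widehat\Phi(\zeta)=\sum_v\Phi(v)e(\zeta\cdot v)$. If $\zeta$ runs over a $\delta$-separated subset of $(\RR/\ZZ)^N$, where $0<\delta\le1$, then
\[
\sum_\zeta|\widehat\Phi(\zeta)|^2\ll_N\prod_{i=1}^N(L_i+\delta^{-1})\sum_v|\Phi(v)|^2 .
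\]
\end{ls}

\begin{lemma}\label{lem:cancel}
There are $\kappa,\kappa'>0$, depending only on $n$, such that
\[
|\cM_{\nu_M}(I_0)|\ll M^{-\kappa}\qquad\text{for }M\le H^{\kappa'},
\]
uniformly in $Y$ and $D$.
\end{lemma}

\begin{proof}
Put $\kappa=\eta/32$, with $\eta$ from Lemma \ref{lem:closing}. Since $\cM_1(I_0)\ll1$, we may assume that $M$ is large. Let $L=M^B$, where $B$ is now a fixed integer with $B\ge\max\{2/\beta,3/\alpha_1\}$. We will choose a large integer $A=A(n)$, and then take $\kappa'$ so small that $(2M)^A\le H$ and $L^7\le H$.

By Lemma \ref{lem:mass}, the irregular $L$-intervals contribute $O(M^2L^{-\alpha_1})=O(1/M)$.

\emph{Step 1: types.} Let $J$ be a regular $L$-interval with left endpoint $x_J$. Choose $\gamma_J\in\GL_N(\ZZ)$ so that the columns of $b_J=g(x_J)\gamma_J$ form a reduced basis for $|\cdot|_L$. Choose $a_J\in\ZZ^N$ so that $t_J=y(x_J,a_J)$ has $|t_J|_L\ll1$. Only one row of $b_J$ can have large entries, so $\|b_J\|$, $\|b_J^{-1}\|$ and $|t_J|$ are all $O(L)$. For $v\in\ZZ^N$ define
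\[
\Phi_J(v)=\int_0^L\chi(u_sb_J\ZZ^N)\,\omega\bigl(u_s(b_Jv+t_J)\bigr)\,ds .
\]
Since $|y_1|\gg1$ on the support of $\omega$, we have $0\le\Phi_J\ll1$. Also $\Phi_J(v)\ne0$ implies $|b_Jv|_L\ll1$. By \eqref{reduced}, $\Phi_J$ is supported in a box centred at the origin which has $O(L)$ integer points and all of whose sides are $\gg L^\beta\ge M^2$.

Let $\xi_J=\ell\gamma_J$, which is a primitive row vector. In $\cM_{\nu_M}(J)$ substitute $a=a_J+\gamma_Jv$ and $x=x_J+s\rho$. Only $O(L)$ vectors $v$ occur. By \eqref{shear}, \eqref{stable} and \eqref{lip}, the product $\chi\omega$ differs from the integrand of $\Phi_J(v)$ by $O(L^3\rho)$. Since $M^2L^4\rho\le1/M$, we find that
\begin{equation}\label{model}
\cM_{\nu_M}(J)=\rho\sum_v\Phi_J(v)\,\nu_M\bigl(\ell(a_J)+\xi_Jv\bigr)+O(|J|/M).
\end{equation}

Divide the space of pairs $(b,t)$ into cubes of side $L^{-6}$. The \emph{type} of $J$ is the cube containing $(b_J,t_J)$. There are $O(L^{7N(N+1)})$ types. If $J$ and $J'$ have the same type, then
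\[
u_sb_{J'}=\bigl(1+O(L^{-3})\bigr)u_sb_J\qquad(0\le s\le L),
\]
and for $|v|\ll L$ the two arguments of $\omega$ differ by $O(L^{-4})$. So $\sum_v|\Phi_J(v)-\Phi_{J'}(v)|\ll1/L$. In \eqref{model} we may therefore replace $\Phi_J$ by the function $\Phi$ of a fixed representative of its type.

\emph{Step 2: heavy subgroups.} Fix a type. For a cyclic subgroup $\Gamma\subseteq(\RR/\ZZ)^N$ with order in $[M,2M)$, put
\[
S(\Gamma)=\sum_{\zeta\text{ generates }\Gamma}|\widehat\Phi(\zeta)| .
\]
The points of order less than $2M$ are $(2M)^{-2}$-separated. By Cauchy--Schwarz and the large sieve,
\begin{equation}\label{bessel}
\sum_\Gamma S(\Gamma)^2\ll ML^2 .
\end{equation}
Call $\Gamma$ \emph{heavy} if $S(\Gamma)\ge M^{-2\kappa}L$. There are $O(M^{1+4\kappa})$ heavy subgroups.

For $J$ of the given type, let $\Gamma_{J,m}$ be the subgroup generated by $\xi_J/m$. Its order is exactly $m$. By \eqref{selberg} and \eqref{model},
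\[
|\cM_{\nu_M}(J)|\ll\rho M^{-1+\kappa}\sum_{M\le m<2M}S(\Gamma_{J,m})+|J|/M .
\]
By \eqref{bessel} and Cauchy--Schwarz, this is always $\ll M^\kappa|J|$. Call $J$ \emph{biased} if $\Gamma_{J,m}$ is heavy for at least $M^{1-4\kappa}$ values of $m$. If $J$ is not biased, then
\[
\sum_mS(\Gamma_{J,m})\ll M\cdot M^{-2\kappa}L+\bigl(M^{1-4\kappa}\cdot ML^2\bigr)^{1/2}\ll M^{1-2\kappa}L,
\]
so that $|\cM_{\nu_M}(J)|\ll M^{-\kappa}|J|$. It remains to show that the biased intervals have total length $O(1/M)$.

\emph{Step 3: biased intervals.} Call an $A$-tuple of heavy subgroups \emph{admissible} if the least common multiple $q$ of their orders is at least $M^{A/2}$. Say that $J$ \emph{matches} the tuple if each of its entries is one of the groups $\Gamma_{J,m}$. Each type has $O(M^{A(1+4\kappa)})$ admissible tuples.

A biased interval matches $\gg M^{A(1-4\kappa)}$ of them. To see this, choose the orders $m_1,\dots,m_A$ one at a time, subject to
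\[
\gcd\bigl(m_{i+1},\lcm(m_1,\dots,m_i)\bigr)\le M^{1/2}.
\]
By the divisor bound, this excludes only $O(M^{2/3})$ of the at least $M^{1-4\kappa}$ choices at each step.

Now fix an admissible tuple. If $J$ matches it, the sum of its $A$ subgroups is generated by $\xi_J/q$. So the vectors $\xi_J$ of all matching intervals are unit multiples of one another modulo $q$. For $x\in J$ we have $\|g(x)\gamma_J\|\ll L$ by \eqref{stable}, and hence $\|g(x)\gamma_J\|\le q^\eta$ provided that $A\eta/2>B$. Also $q\le(2M)^A\le H$. By Lemma \ref{lem:closing}, the matching intervals have total length $\ll M^{-A\eta/2}$.

Counting matches in two ways and summing over the types, we see that the biased intervals have total length
\[
\ll L^{7N(N+1)}M^{8A\kappa-A\eta/2}=M^{7BN(N+1)-A\eta/4}.
\]
This is $O(1/M)$ when $A$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cusp}]
Take $D=H^{\kappa'/2}$. There are $O(DH^n)$ vectors with $|a|\le H$ and $0<\ell(a)\le D$, which is negligible for large $H$. Let $a$ be any other vector counted in the theorem, and let $z$ be its exceptional zero. Then $\nu(\ell(a))=1$. By \eqref{shear} and \eqref{stable}, we have $\chi(\Lambda(x))=\omega(y(x,a))=1$ on a subinterval of $I_0$ of length $\gg\rho$ containing $z$. So the number of these vectors is $\ll H^N\cM_\nu(I_0)$. By \eqref{selberg} and Lemmas \ref{lem:mass} and \ref{lem:cancel},
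\[
\cM_\nu(I_0)\ll\frac1{\log H}\sum_{M=1,2,4,\dots}\min\{M^2Y^{-\alpha_2},M^{-\kappa}\}\ll\frac{Y^{-c}}{\log H},
\]
where $c=\alpha_2\kappa/(2+\kappa)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}(ii): The divergence case}

We now let the scale vary, and write $\rho_k$ and $g_k$ for the objects attached to $H=2^k$. For each $k$, let $\cA_k$ be a set of integer vectors with $H/2<|a|\le H$ and $\ell(a)$ prime. Call the family $(\cA_k)$ \emph{rich} on an interval $I_1\subseteq I_0$ if there is $c_0>0$ with the following property. For every interval $I\subseteq I_1$ and all $k$ large in terms of $I$,
\[
\#\{a\in\cA_k:F_a\text{ has a zero $z\in I$ with }|F_a'(z)|\ge c_0H\}\ge c_0|I|H^N/k .
\]
Rich families are easy to find.

\begin{lemma}\label{lem:rich}
Let $x_0$ be an interior point of $I_0$, and suppose that $a^*\in\RR^N$ satisfies
\[
G_{a^*}(x_0)=0,\qquad G_{a^*}'(x_0)\ne0,\qquad \ell(a^*)>0,\qquad \tfrac12<|a^*|<1 .
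\]
If $\mathcal B$ is a sufficiently small open ball about $a^*$, then the sets
\[
\cA_k=\{a\in\ZZ^N\cap H\mathcal B:\ell(a)\text{ prime}\}
\]
form a rich family on a neighbourhood of $x_0$.
\end{lemma}

\begin{proof}
For $b\in\mathcal B$, the function $G_b$ has a simple zero $z(b)$ near $x_0$, and $b\mapsto z(b)$ is a submersion. So for every interval $I$ close to $x_0$, the $b\in\mathcal B$ with $z(b)$ in the open middle half of $I$ form an open set of volume $\gg|I|$. After a unimodular change of variables, $\ell$ is a coordinate. By the prime number theorem, the dilate of this open set by a large $H$ contains $\gg|I|H^N/\log H$ integer points with $\ell(a)$ prime. For these, $F_a/H=G_{a/H}+\theta/H$ has a zero within $O(1/H)$ of $z(a/H)$, at which its derivative has modulus $\gg1$.
\end{proof}

Theorem \ref{thm:cusp} lets us pass from richness to full measure.

\begin{lemma}\label{lem:full}
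Let $(\cA_k)$ be rich on $I_1$. Suppose that $0<t_k\le1/\log k$ for $k\ge3$ and that $\sum t_k/k=\infty$. Then for almost every $x\in I_1$ there are infinitely many $k$ such that $x$ lies within $t_k\rho_k$ of a zero in $I_1$ of some $F_a$ with $a\in\cA_k$.
\end{lemma}

\begin{proof}
Fix a closed interval $I\subseteq I_1$. In this proof, implied constants are independent of $I$ unless indicated. Choose $Y$ large in terms of $I$. By richness and Theorem \ref{thm:cusp}, for all large $k$ we can select $\mathcal G_k\subseteq\cA_k$ with
\[
\#\mathcal G_k\asymp\frac{|I|}{k\rho_k},
\]
and for each $a\in\mathcal G_k$ a zero $z_a\in I$ of $F_a$ that is not $(2^k,Y)$-exceptional. Let $\phi_k(x)$ be the number of $a\in\mathcal G_k$ with $|x-z_a|\le t_k\rho_k$. Then
\begin{equation}\label{first}
\int\phi_k\asymp|I|\,t_k/k .
\end{equation}

Fix $a\in\mathcal G_k$ and $j\ge0$, and put $r=\max\{t_k,2^{-j/2}\}$. If the interval attached to $a'\in\mathcal G_{k+j}$ meets the one attached to $a$, then $|z_a-z_{a'}|\le2r\rho_k$. As $|a'|\le2^jH$, it follows that
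\[
|F_{a'}(z_a)|\ll2^jrH^{-n},\qquad |F_{a'}^{(i)}(z_a)|\ll2^jH\quad(1\le i\le n).
\]
So all such $a'$ lie in a ball of radius $O(1)$ for the norm $b\mapsto2^{-j}|g_k(z_a)b|_r$. The unit ball of this norm has volume $\asymp2^{jN}r$.

Since $z_a$ is not exceptional, we have $\lambda_1(z_a,1)>1/Y$ at scale $k$, and hence $\lambda_N(z_a,1)\ll Y^n$. The last minimum of $\ZZ^N$ for our norm is therefore $\ll Y^n2^{-j/2}$, and so it is at most $2^{-j/4}$ for $j\ge j_0(Y)$. For these $j$, Lemma \ref{lem:count} bounds the number of $a'$ by $O(2^{jN}r/j)$. For $j<j_0(Y)$ the number is $O_I(1)$, because $\lambda_1(z_a,1)>1/Y$. Each overlap has length at most $2t_{k+j}2^{-jN}\rho_k$. Thus
\begin{equation}\label{second}
\int\phi_k\phi_{k+j}\ll|I|\,\frac{t_kt_{k+j}}{k(j+1)}+O_I\Bigl(\frac{2^{-j/2}t_{k+j}}{k}\Bigr).
\end{equation}

Let $k_0$ be large and put $S=\sum_{k_0\le k\le k_1}t_k/k$. Sum \eqref{second} over $k_0\le k\le k+j\le k_1$. In the first term, the range $j\le k$ contributes $O(S)$, since $t_{k+j}\le1/\log k$. The range $j>k$ contributes $O(|I|S^2)$, since there $j\asymp k+j$. The second term contributes $O_I(S)$. By \eqref{first} and Cauchy--Schwarz,
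\[
\meas\Bigl\{\sum_{k_0\le k\le k_1}\phi_k>0\Bigr\}\gg\frac{|I|^2S^2}{|I|S^2+O_I(S)} .
\]
Let $k_1\to\infty$, and then $k_0\to\infty$. We find that the set described in the lemma meets $I$ in measure $\gg|I|$. As $I$ was arbitrary, the Lebesgue density theorem shows that this set has full measure in $I_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
We first check \eqref{truncated}. Put $s_k=2^{kn}\Psi(2^k)$. If $s_k$ is eventually nondecreasing, then \eqref{truncated} follows from $\sum1/(k\log k)=\infty$. Otherwise $s_k$ is eventually nonincreasing. Two applications of condensation turn the divergence of \eqref{series} into $\sum_is_{2^i}=\infty$, while \eqref{truncated} is equivalent to $\sum_i\min\{s_{2^i},1/i\}=\infty$. The latter is clear if $s_{2^i}<1/i$ for all large $i$. If instead $s_{2^i}\ge1/i$ infinitely often, then for each large such $i$ the indices in $(i/2,i]$ contribute at least $1/2$.

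Now let $t_k=\varepsilon\min\{s_k,1/\log k\}$, with $\varepsilon>0$ small. Since $f'\ne0$, the hyperplane $\{b:G_b(x_0)=0\}$ equals $\ker\ell$ for only finitely many $x_0\in I_0$. At every other interior point, a vector $a^*$ as in Lemma \ref{lem:rich} exists. By Lemma \ref{lem:full}, for almost every $x\in I_0$ there are infinitely many $k$ and vectors $a$ with $H/2<|a|\le H$, $\ell(a)$ prime, and
\[
|F_a(x)|\ll Ht_k\rho_k\le\varepsilon\Psi(H)\le\varepsilon\Psi(|a|).
\]
For small $\varepsilon$ this gives $x\in W(\Psi)$. Lemma \ref{lem:curves} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:alg}: Algebraic numbers}

We take $f(x)=(x,\dots,x^n)$, so that \eqref{wronskian} holds on every interval. We take $\theta=0$ for algebraic numbers of degree $n$, and $\theta(x)=x^{n+1}$ for algebraic integers of degree $n+1$. In either case, the quantitative form of Hilbert's irreducibility theorem \cite{Coh} shows that $F_a$ has the stated degree and is irreducible over $\QQ$ for all but $O(H^{N-1/2}\log H)$ of the vectors with $|a|\le H$.

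\begin{proof}[Proof of Theorem \ref{thm:alg}]
The set $\mathcal P$ has $O(H^N/\log H)$ elements of height in $(H/2,H]$. So the convergence case follows from the Borel--Cantelli lemma.

For the divergence case with prime norm, take $\ell(a)=a_0$ and choose $a^*$ as in the preceding proof. For prime height, note that for all but finitely many $x_0$ the hyperplane $\{b:G_b(x_0)=0\}$ is none of the hyperplanes $b_i=\pm b_j$ with $i\ne j$. We can then choose $a^*$ in Lemma \ref{lem:rich} with a unique coordinate of largest modulus, make that coordinate positive, and let $\ell$ be that coordinate. If $\mathcal B$ is small, then $|a|=\ell(a)$ is prime for all $a\in\cA_k$. At most $O(H)$ of these vectors are imprimitive.

In both cases the family stays rich after we remove the vectors for which $F_a$ is reducible, imprimitive or of the wrong degree. Every real zero $\xi$ of a remaining polynomial lies in $\mathcal P$ and has $H/2<H(\xi)\le H$. Put
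\[
t_k=\tfrac12\min\{H^N\psi(H),1/\log k\}.
\]
As in the preceding proof, $\sum t_k/k=\infty$. By Lemma \ref{lem:full}, for almost every $x$ there are infinitely many $\xi\in\mathcal P$ with $|x-\xi|\le t_k\rho_k<\psi(H(\xi))$.
\end{proof}

\begin{thebibliography}{BBKM02}

\bibitem[BBV13]{BBV} D. Badziahin, V. Beresnevich and S. Velani, \emph{Inhomogeneous theory of dual Diophantine approximation on manifolds}, Adv. Math. 232 (2013).

\bibitem[BG15]{BG} S. Baier and A. Ghosh, \emph{Diophantine approximation on lines with prime constraints}, Q. J. Math. 66 (2015).

\bibitem[Be99]{Ber99} V. Beresnevich, \emph{On approximation of real numbers by real algebraic numbers}, Acta Arith. 90 (1999).

\bibitem[Be02]{Ber02} V. Beresnevich, \emph{A Groshev type theorem for convergence on manifolds}, Acta Math. Hungar. 94 (2002).

\bibitem[Be05]{Ber05} V. Beresnevich, \emph{On a theorem of V. Bernik in the metric theory of Diophantine approximation}, Acta Arith. 117 (2005).

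\bibitem[BBKM02]{BBKM} V. Beresnevich, V. Bernik, D. Kleinbock and G. Margulis, \emph{Metric Diophantine approximation: the Khintchine--Groshev theorem for nondegenerate manifolds}, Mosc. Math. J. 2 (2002).

\bibitem[Bn89]{Bernik} V. Bernik, \emph{On the exact order of approximation of zero by values of integral polynomials}, Acta Arith. 53 (1989).

\bibitem[BKM01]{BKM} V. Bernik, D. Kleinbock and G. Margulis, \emph{Khintchine-type theorems on manifolds: the convergence case for standard and multiplicative versions}, Int. Math. Res. Not. (2001).

\bibitem[BD09]{BD} N. Budarina and D. Dickinson, \emph{Diophantine approximation on non-degenerate curves with non-monotonic error function}, Bull. Lond. Math. Soc. 41 (2009).

\bibitem[Bu02]{Bug} Y. Bugeaud, \emph{Approximation by algebraic integers and Hausdorff dimension}, J. London Math. Soc. 65 (2002).

\bibitem[Co81]{Coh} S. D. Cohen, \emph{The distribution of Galois groups and Hilbert's irreducibility theorem}, Proc. London Math. Soc. 43 (1981).

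\bibitem[DS41]{DS} R. J. Duffin and A. C. Schaeffer, \emph{Khintchine's problem in metric Diophantine approximation}, Duke Math. J. 8 (1941).

\bibitem[HJ02]{HJ} G. Harman and H. Jones, \emph{Metrical theorems on restricted Diophantine approximations to points on a curve}, J. Number Theory 97 (2002).

\bibitem[Hu68]{Hux} M. N. Huxley, \emph{The large sieve inequality for algebraic number fields}, Mathematika 15 (1968).

\bibitem[LM14]{LM} E. Lindenstrauss and G. Margulis, \emph{Effective estimates on indefinite ternary forms}, Israel J. Math. 203 (2014).

\bibitem[RR01]{RR} O. Ramar\'e and I. Z. Ruzsa, \emph{Additive properties of dense subsets of sifted sequences}, J. Th\'eor. Nombres Bordeaux 13 (2001).

\bibitem[RSS17]{RSS} F. A. Ram\'irez, D. S. Simmons and F. S\"uess, \emph{Rational approximation of affine coordinate subspaces of Euclidean space}, Acta Arith. 177 (2017).

\bibitem[Sp80]{Spr} V. G. Sprind\v zuk, \emph{Achievements and problems in Diophantine approximation theory}, Russian Math. Surveys 35 (1980).

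\bibitem[Ta16]{Tao} T. Tao, \emph{The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum Math. Pi 4 (2016).

\bibitem[Ya25]{Yang} L. Yang, \emph{Effective version of Ratner's equidistribution theorem for $\mathrm{SL}(3,\RR)$}, Ann. of Math. 202 (2025).

\end{thebibliography}

\end{document}
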